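\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corona}{Corona Theorem for $N$}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Har}{\operatorname{Har}_+(\D)}
\newcommand{\Lra}{\Longrightarrow}
\renewcommand{\Re}{\operatorname{Re}}

\title[Finitely generated ideals in the Nevanlinna class]
{A short proof of the theorem on finitely generated ideals in the Nevanlinna class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann, Massaneda and Nicolau described the finitely generated ideals of the
Nevanlinna class that contain a Nevanlinna interpolating Blaschke product. We give
a short, self-contained proof of their theorem. The Blaschke product is obtained
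directly from zeros of the generators, and the case of two generators is settled
by one explicit test function built from a $2\times2$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Hartmann, Massaneda and
Nicolau \cite{HMN} on ideals of analytic functions in the unit disk $\D$.

The model for that theorem comes from $H^\infty$. Besides the ideal generated by
$f_1,\dots,f_m\in H^\infty$, one considers the larger ideal of all functions
dominated by a multiple of $\sum|f_i|$. Tolokonnikov \cite{Tol} showed that either
ideal contains an interpolating Blaschke product exactly when
$\sum(|f_i|+(1-|z|^2)|f_i'|)$ is bounded away from zero. Gorkin, Mortini and
Nicolau \cite{GMN} related this condition, for two generators, to the equality of
the two ideals.

In the Nevanlinna class, constants give way to the exponentials of functions in
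$\Har$, the cone of nonnegative harmonic functions on $\D$. For nonnegative
functions $u,v$ on a set $X\subset\D$ we write
\[
 u\preceq v\ \text{ on }X\qquad\text{if}\qquad
 u\le e^Hv\ \text{ on $X$ for some }H\in\Har ,
\]
and we omit $X$ when $X=\D$. The \emph{Nevanlinna class} $N$ is the algebra of
holomorphic functions $g$ on $\D$ with $|g|\preceq1$. For a holomorphic map
$f=(f_1,\dots,f_m):\D\to\C^m$, where $m=1$ is allowed, put
\[
 |f|=\sum_{i=1}^m|f_i|,\qquad Df(z)=(1-|z|^2)f'(z),\qquad k_f=|f|+|Df|.
\]
If $f\in N^m$, let $I(f)$ be the ideal of $N$ generated by $f_1,\dots,f_m$, and let
\[
 J(f)=\{g\in N:\ |g|\preceq|f|\}\supset I(f).
\]
Mortini \cite{Mor} deduced the following result from a theorem of Wolff.

\begin{corona}
If $g\in N^m$ and $|g|\succeq1$, then $I(g)=N$.
\end{corona}

A sequence $\Lambda$ of distinct points is \emph{interpolating for $N$} if every
bounded function on $\Lambda$ is the restriction of a function in $N$. Since $N$
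is a unital algebra, this is the same as asking that the trace $N|\Lambda$ be
stable under multiplication by bounded sequences. A \emph{Nevanlinna interpolating
Blaschke product} is a Blaschke product whose zeros are simple and form such a
sequence. Finite and empty zero sets are allowed.

\begin{theorem}[{\cite[Theorem 1.1]{HMN}}]\label{main}
For $f=(f_1,\dots,f_m)\in N^m$ the following are equivalent:
\begin{itemize}
\item[(a)] there is a Nevanlinna interpolating Blaschke product in $I(f)$;
\item[(b)] there is a Nevanlinna interpolating Blaschke product in $J(f)$;
\item[(c)] $k_f\succeq1$, that is,
$\sum_i\bigl(|f_i(z)|+(1-|z|^2)|f_i'(z)|\bigr)\ge e^{-H(z)}$ on $\D$ for some
$H\in\Har$.
\end{itemize}
When $m=2$ and $f_1,f_2$ have no common zero, they are also equivalent to
\begin{itemize}
\item[(d)] $I(f)=J(f)$.
\end{itemize}
\end{theorem}

The theorem is restated in the survey \cite{MT}, and we know of no proof other
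than the original one. Most of the work there goes into two implications, and
these are the ones we treat differently.

For (c)$\Lra$(a), the proof in \cite{HMN} uses a characterization of interpolating
sequences by harmonic measure, their stability under perturbation, and repeated
applications of Rouch\'e's theorem. We select zeros of the $f_i$ themselves, divide
them out, and apply the corona theorem to the quotients. No perturbation is needed.
Splitting off an interpolating factor where the derivative is large is an idea that
goes back to Hoffman \cite{Hof}.

For (d)$\Lra$(c), the proof in \cite{HMN} runs through a long case analysis on the
number of zeros in small disks, with splittings of Blaschke products and
interpolation of divided differences. We replace all of it by one explicit element
of $J(f)$, whose membership in $I(f)$ gives the estimate at once. This element was
suggested by commutative algebra. The socle of an Artinian complete intersection
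is generated by a determinant, which is typically integral over the defining ideal
without belonging to it; see \cite{Goto,CGHPU}. No result from that theory is used.

We need the following description of interpolating sequences, in which $\rho$
denotes the pseudohyperbolic distance. The equivalence of (i) and (ii) and the
description of the trace are due to Hartmann, Massaneda, Nicolau and Thomas
\cite{HMNT}. The rest is part of \cite[Theorem 1.2]{HMN}.

\begin{theorem}\label{int}
For a Blaschke product $B$ with simple zeros $\Lambda$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is interpolating for $N$;
\item[(ii)] $|DB|\succeq1$ on $\Lambda$;
\item[(iii)] $k_B\succeq1$.
\end{itemize}
If they hold, then $|B|\succeq\rho(\cdot,\Lambda)$, and every $w:\Lambda\to\C$ with
$|w|\preceq1$ on $\Lambda$ is the restriction of a function in $N$.
\end{theorem}

Section \ref{S2} contains three elementary lemmas and the proof of Theorem
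\ref{int}. Conditions (a), (b), (c) are treated in Section \ref{S3}, and condition
(d) in Section \ref{S4}. In Section \ref{S5} we give a short direct proof of the
corona theorem for $N$. Thus no result of \cite{HMN}, \cite{HMNT} or \cite{Mor} is
assumed, and neither are the theorems of Carleson and Wolff.

We close with some notation. Let $b_a(z)=(a-z)/(1-\bar az)$, so that
$\rho(z,a)=|b_a(z)|$, and let $\Delta(a,r)=\{z:\rho(z,a)<r\}$. We agree that
$\rho(z,\emptyset)=1$. A sequence is \emph{separated} if the $\rho$-distances
between its points have a positive lower bound. If $B(\lambda)=0$ we write
$B_\lambda=B/b_\lambda$, so that $|B_\lambda(\lambda)|=|DB(\lambda)|$. The symbols
$\lesssim$ and $\asymp$ indicate estimates up to absolute constants.

\section{Interpolating sequences for $N$}\label{S2}

We use the following standard facts freely; see \cite[Chapters I and II]{Gar}.
A nonzero function in $N$ is a Blaschke product times an invertible element of $N$.
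Hence a quotient of two functions in $N$ lies in $N$ whenever it is holomorphic.
Dividing a bounded function by a Blaschke product formed with some of its zeros
does not increase its supremum norm. For $H\in\Har$, with conjugate $\tilde H$, the
function $E_H=e^{H+i\tilde H}$ is invertible in $N$ and $|E_H|=e^H$. Harnack's
inequality gives $H(w)\le3H(z)$ when $\rho(z,w)\le1/2$. Together with Cauchy's
estimate, this shows that $k_g\preceq1$ for all $g\in N$. Finally, the relation
$\preceq$ is transitive and respects finite sums and products, and $H\preceq1$ for
every $H\in\Har$.

\begin{lemma}\label{schwarz}
Let $F:\D\to\C^m$ be holomorphic with $|F|\le1$, let $a,z\in\D$, and put
$r=\rho(a,z)$.
\begin{itemize}
\item[(a)] $|DF(a)|\le1$ and $|F(z)-F(a)|\le\min\{2r,\ r|DF(a)|+3r^2\}$.
\item[(b)] If $m=1$ and $F(a)=0$, then $|DF(z)|\le|DF(a)|+3r$.
\item[(c)] If $m=1$ and $F$ has no zero in $\Delta(a,s)$, where $0<s<1$, then
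$s|DF(a)|\le2|F(a)|^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Composing with $b_a$, we may take $a=0$. Cauchy's estimate gives $|F'(0)|\le1$.
By the maximum principle, $(F(z)-F(0))/z$ is bounded by $2$ and
$(F(z)-F(0)-F'(0)z)/z^2$ is bounded by $3$. This is (a). For (b), write $F=zG$ with
$|G|\le1$. Then $|DF(z)|\le|G(z)|+r\le|G(0)|+3r$ by (a). For (c), apply Cauchy's
estimate to a holomorphic square root of $F(sz)$.
\end{proof}

The next lemma is a form of \cite[Proposition 4.1]{HMNT}. It involves the kernels
\[
 q_\lambda(z)=\Bigl(\frac{1-|\lambda|^2}{1-\bar\lambda z}\Bigr)^2,
 \qquad q_\lambda(\lambda)=1 .
\]

\begin{lemma}\label{major}
For each Blaschke sequence $\Lambda$ there is $H_\Lambda\in\Har$ such that
\[
 \sum_{\lambda\in\Lambda}|q_\lambda(z)|\le H_\Lambda(z)
 \quad\text{and}\quad
 \sum_{\lambda\in\Lambda}\bigl(1-\rho(z,\lambda)^2\bigr)\le H_\Lambda(z),
 \qquad z\in\D .
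\]
\end{lemma}

\begin{proof}
Take
\[
 H_\Lambda(z)=\sum_{\lambda}(1-|\lambda|^2)\Re\frac{1+\bar\lambda z}{1-\bar\lambda z}
 =\sum_{\lambda}\frac{(1-|\lambda|^2)(1-|\lambda z|^2)}{|1-\bar\lambda z|^2}.
\]
The series converges at $0$, hence locally uniformly. Both estimates hold term by
term, since $1-|\lambda z|^2$ is at least $1-|\lambda|^2$ and at least $1-|z|^2$.
\end{proof}

Since $\log(1/s)\le(1-s^2)/c^2$ for $0<c\le s\le1$, the factors with
$\rho(z,\lambda)\ge c$ in a Blaschke product have a product of modulus at least
$e^{-H_\Lambda(z)/c^2}$. This has two consequences:
\begin{gather}
 |g|\succeq1\text{ on }\{z:\rho(z,\Lambda)\ge1/2\}
 \quad\text{if $g\in N\setminus\{0\}$ has zero sequence $\Lambda$;}\label{far}\\
 |DB|\succeq1\text{ on }A
 \quad\text{if $B$ is a Blaschke product with simple separated zeros $A$.}\label{sep}
\end{gather}

Near a Blaschke sequence, lower bounds can be tested on separated sequences. This
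device is also used in \cite{HMNT,HMN,MNT}.

\begin{lemma}\label{test}
Let $\Lambda$ be a Blaschke sequence, let $X\subset\{z:\rho(z,\Lambda)\le1/2\}$ be
closed in $\D$, and let $u\ge0$ be continuous on $X$. If $u\succeq1$ on every
separated Blaschke sequence contained in $X$, then $u\succeq1$ on $X$.
\end{lemma}

\begin{proof}
Cover $\D$ by the compact Whitney boxes
\[
 Q_{n,j}=\{re^{2\pi i\theta}:\ 2^{-n-1}\le1-r\le2^{-n},\ j\le2^n\theta\le j+1\},
 \qquad n\ge0,\quad 0\le j<2^n .
\]
In each box $Q$ that meets $X$, choose a point $a_Q$ minimizing $u$ on $Q\cap X$.
Sorting the boxes by the parities of $n$ and $j$ splits these points into four
separated sequences. They are Blaschke sequences, because each $a_Q$ is within
distance $1/2$ of some $\lambda\in\Lambda$, so that $1-|a_Q|\asymp1-|\lambda|$, and
each $\lambda$ serves a bounded number of boxes. Hence there is $H\in\Har$ with
$u(a_Q)\ge e^{-H(a_Q)}$ for all these $Q$. The $\rho$-diameters of the boxes are
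bounded away from $1$, so Harnack's inequality gives an absolute constant $C$ with
$u(z)\ge u(a_Q)\ge e^{-CH(z)}$ for $z\in Q\cap X$.
\end{proof}

Our last tool is a Lagrange series of classical type. Let $B$ be a Blaschke product
with simple zeros $\Lambda$, and let $v=(v_\lambda)$ be a bounded family of scalars
or vectors. The series below converges locally uniformly, and Lemma \ref{major}
gives
\begin{equation}\label{lag}
 Lv:=\sum_{\lambda\in\Lambda}q_\lambda B_\lambda v_\lambda,\qquad
 |Lv|\le H_\Lambda\sup_\lambda|v_\lambda|\preceq1,\qquad
 Lv(\lambda)=B_\lambda(\lambda)v_\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{int}]
(i)$\Lra$(ii). We follow the idea of \cite{HMNT}. Let $A\subset\Lambda$ be
separated, and write $B=B_1B_2$, where $B_1$ has zero set $A$. Take $F\in N$ equal
to $1$ on $A$ and to $0$ on $\Lambda\setminus A$. Then $F/B_2\in N$, so
$|B_2|\succeq1$ on $A$. By \eqref{sep}, $|DB|=|DB_1||B_2|\succeq1$ on $A$. Now apply
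Lemma \ref{test} with $X=\Lambda$.

(ii)$\Lra$(i). Let $|w|\preceq1$ on $\Lambda$. By (ii) there is $H\in\Har$ such that
the numbers $v_\lambda=w(\lambda)/(E_H(\lambda)B_\lambda(\lambda))$ are bounded.
By \eqref{lag}, $E_H\,Lv$ belongs to $N$ and equals $w$ on $\Lambda$.

(ii)$\Lra$(iii). We prove $|B|\succeq\rho(\cdot,\Lambda)$ at the same time. Both
estimates follow from \eqref{far} where $\rho(z,\Lambda)\ge1/2$. Otherwise let
$\lambda$ be a point of $\Lambda$ nearest to $z$, and put $r=\rho(z,\lambda)<1/2$.
For any other $\mu\in\Lambda$ we have $s:=\rho(z,\mu)\ge r$, and so
\[
 \rho(\lambda,\mu)\le\frac{r+s}{1+rs}\le\frac{2s}{1+s^2}\le s\,e^{1-s^2}.
\]
Multiplying over $\mu$ and using Lemma \ref{major}, we get
$|B_\lambda(\lambda)|\le e^{H_\Lambda(z)}|B_\lambda(z)|$. If $|DB|\ge e^{-H}$ on
$\Lambda$, it follows that $|B_\lambda(z)|\ge e^{-3H(z)-H_\Lambda(z)}$. Since
$|B(z)|=r|B_\lambda(z)|$, this proves $|B|\succeq\rho(\cdot,\Lambda)$.
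Differentiating $B=b_\lambda B_\lambda$ gives
$|DB(z)|\ge\frac34|B_\lambda(z)|-r$. Therefore, on the set under consideration,
\[
 1\preceq|DB|+\rho(\cdot,\Lambda)\preceq|DB|+|B| .
\]

(iii)$\Lra$(ii) is clear, since $B=0$ on $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}: conditions (a), (b) and (c)}\label{S3}

Multiplying $f$ by an invertible $E\in N$ changes neither $I(f)$ nor $J(f)$. It
does not affect (c) either, because $k_{Ef}\le k_Ek_f\preceq k_f$, and likewise
for $1/E$. In this section and the next we therefore assume that
\[
 |f|\le1,\qquad\text{and hence}\qquad k:=k_f\le2 .
\]

The implication (a)$\Lra$(b) is trivial.

\medskip
(b)$\Lra$(c). As in \cite{Tol,HMN}, we use a second order Taylor estimate. Let $B$
be a Nevanlinna interpolating Blaschke product with $|B|\le e^H|f|$. Fix $z\in\D$
and $0<r<1/2$. By Lemma \ref{schwarz}(a), $|B|\le e^{3H(z)}(k(z)+3r^2)$ on
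$\Delta(z,r)$. Cauchy's estimate for $B\circ b_z$ then gives
\[
 k_B(z)\le\frac2r\,e^{3H(z)}\bigl(k(z)+3r^2\bigr).
\]
Take $r=\sqrt{k(z)}/3$, or let $r\to0$ if $k(z)=0$. We obtain
$k_B\le8e^{3H}\sqrt k$, and (c) follows because $k_B\succeq1$ by Theorem \ref{int}.

\medskip
(c)$\Lra$(a). Let $k\ge e^{-H}$ and put $\delta=e^{-H}/(100m)$. Then
\begin{equation}\label{delta}
 \max_ik_{f_i}\ge100\,\delta,\qquad|\delta(z)-\delta(w)|\le\rho(z,w)/50 ,
\end{equation}
the second estimate being Lemma \ref{schwarz}(a) for $1/E_H$.

Let $Z$ be the countable set of points $\lambda$ such that, for some index $i$,
\[
 f_i(\lambda)=0\quad\text{and}\quad|Df_i(\lambda)|\ge50\,\delta(\lambda).
\]
Assign one such index to each point of $Z$. Choose $\Lambda\subset Z$ maximal
subject to
\begin{equation}\label{thin}
 \rho(\lambda,\mu)\ge\max\{\delta(\lambda),\delta(\mu)\}
 \qquad\text{for all distinct }\lambda,\mu\in\Lambda .
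\end{equation}
Let $\Lambda_i$ consist of the points of $\Lambda$ with index $i$, and let $B_i$ be
the Blaschke product with simple zeros $\Lambda_i$. Put
\[
 g_i=f_i/B_i,\qquad B=B_1\cdots B_m .
\]
At $\lambda\in\Lambda_i$ we have $|Df_i|=|g_i||DB_i|$, and both factors are at most
$1$. Hence
\begin{equation}\label{both}
 |g_i(\lambda)|\ge50\,\delta(\lambda)\quad\text{and}\quad
 |DB_i(\lambda)|\ge50\,\delta(\lambda),\qquad\lambda\in\Lambda_i .
\end{equation}

\emph{Claim 1: $B$ is a Nevanlinna interpolating Blaschke product.}
By \eqref{both} and Theorem \ref{int}, $|B_j|\succeq\rho(\cdot,\Lambda_j)$ for each
$j$. For $i\ne j$, \eqref{thin} then gives $|B_j|\succeq\delta$ on $\Lambda_i$. Thus
$|DB|=|DB_i|\prod_{j\ne i}|B_j|\succeq1$ on each $\Lambda_i$, and Theorem \ref{int}
applies to $B$.

\smallskip
\emph{Claim 2: $g=(g_1,\dots,g_m)$ satisfies $|g|\ge\delta^4$.}
Fix $z$ and put $d=\delta(z)$. Since $|g|\ge|f|$, we may assume $|f(z)|<d^4$. By
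\eqref{delta}, $|Df_i(z)|\ge99d$ for some $i$. Then
$d|Df_i(z)|>2|f_i(z)|^{1/2}$, so by Lemma \ref{schwarz}(c) the function $f_i$ has a
zero $\mu$ with $\rho(z,\mu)<d$. By \eqref{delta}, $\delta(\mu)\le1.02\,d$, and
Lemma \ref{schwarz}(b) gives $|Df_i(\mu)|\ge96d\ge50\,\delta(\mu)$. So $\mu\in Z$.
By maximality there is $\lambda\in\Lambda$, possibly $\mu$ itself, with
\[
 \rho(\lambda,\mu)<\max\{\delta(\lambda),\delta(\mu)\}
 \le\delta(\mu)+\rho(\lambda,\mu)/50 .
\]
Hence $\rho(\lambda,\mu)<2d$, $\rho(z,\lambda)<3d$ and $\delta(\lambda)\ge0.94\,d$.
If $j$ is the index of $\lambda$, then \eqref{both} and Lemma \ref{schwarz}(a) yield
$|g_j(z)|\ge50\,\delta(\lambda)-6d\ge d$. This proves the claim.

\smallskip
By Claim 2 and the corona theorem, there are $h_i\in N$ with $\sum h_ig_i=1$.
Multiplying by $B$, we get
\[
 B=\sum_{i=1}^m\Bigl(h_i\prod_{j\ne i}B_j\Bigr)f_i\in I(f).
\]
Together with Claim 1, this is (a).\qed

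\section{Two generators}\label{S4}

(a)$\Lra$(d). This step is the one in \cite{HMN}, and it works for every $m$. Let
$B\in I(f)$ be a Nevanlinna interpolating Blaschke product with zeros $\Lambda$, and
let $g\in J(f)$. By Theorem \ref{int} there are $h_i\in N$ such that, on $\Lambda$,
\[
 h_i=\frac{g\,\bar f_i}{\sum_j|f_j|^2}\quad\text{where }f\ne0,
 \qquad h_i=0\quad\text{where }f=0 .
\]
Then $g-\sum h_if_i$ vanishes on $\Lambda$, so it lies in $BN\subset I(f)$. Hence
$g\in I(f)$.

\medskip
From now on $m=2$ and $f=(f_1,f_2)$ has no zeros, so that $0<k\le2$. For
$x,y\in\C^2$ let $\det(x,y)=x_1y_2-x_2y_1$, and note that $|\det(x,y)|\le|x||y|$.
The converse implication rests on the following estimate.

\begin{lemma}\label{det}
For all $a,z\in\D$,
\[
 |\det(f(a),f(z))|\le5\sqrt{k(a)}\;|b_a(z)|\,|f(z)| .
\]
\end{lemma}

\begin{proof}
Put $t=\sqrt{k(a)}\le\sqrt2$ and $r=|b_a(z)|$. The determinant is also equal to
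$\det(f(a)-f(z),f(z))$. By Lemma \ref{schwarz}(a), its modulus is therefore at most
\[
 |f(z)|\min\{|f(a)|,\ |f(z)-f(a)|\}\le|f(z)|\min\{t^2,\ t^2r+3r^2\}.
\]
If $r\ge t$, then $t^2\le tr$. If $r\le t$, then $t^2r+3r^2\le5tr$.
\end{proof}

(d)$\Lra$(c). We may assume $f_1\not\equiv0$. By \eqref{far}, $k\ge|f_1|\succeq1$ on
the set of points at distance at least $1/2$ from the zeros of $f_1$. By Lemma
\ref{test}, it remains to show that $k\succeq1$ on every separated Blaschke
sequence $A$.

Let $B$ be the Blaschke product with zeros $A$. The vectors $f(a)/\sqrt{k(a)}$ are
bounded by $\sqrt2$, so by \eqref{lag}
\[
 p=\sum_{a\in A}q_aB_a\,\frac{f(a)}{\sqrt{k(a)}}
\]
belongs to $N^2$. Lemmas \ref{det} and \ref{major} give
\[
 |\det(p,f)|\le5\sum_{a\in A}|q_a||B_a||b_a||f|\le5H_A\,|B|\,|f| .
\]
Thus $\det(p,f)/B$ is holomorphic and belongs to $J(f)$. By (d) it belongs to
$I(f)$, so it equals $\det(u,f)$ for some $u\in N^2$. In other words,
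$\det(p-Bu,f)=0$. Since $f$ has no zeros, this means that
\[
 p-Bu=wf
\]
for a holomorphic scalar function $w$, and $w=(p_1-Bu_1)/f_1$ belongs to $N$.
Evaluating at $a\in A$, where $B(a)=0$ and $f(a)\neq0$, we find
\[
 w(a)=\frac{B_a(a)}{\sqrt{k(a)}} .
\]
As $|w|\preceq1$, we conclude from \eqref{sep} that $\sqrt k\succeq|DB|\succeq1$ on
$A$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark*}
The mechanism is visible for $f=(z^2,\varepsilon)$ and $A=\{0\}$, where the test
function $\det(p,f)/B$ is $\sqrt\varepsilon\,z$. It is bounded by
$|z|^2+\varepsilon$, yet every representation
$\sqrt\varepsilon\,z=h_1z^2+h_2\varepsilon$ has $h_2'(0)=1/\sqrt\varepsilon$.
\end{remark*}

\section{The corona theorem for $N$}\label{S5}

A reader willing to quote \cite{Mor} may skip this section. We use H\"ormander's
$\bar\partial$ scheme \cite{Hor}. In $N$ it needs no Carleson measure estimates,
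because the data can be supported near a Blaschke sequence. Below, $dA$ is area
measure.

\begin{lemma}\label{dbar}
Let $\Lambda$ be a Blaschke sequence and let
$U=\bigcup_{\lambda\in\Lambda}\Delta(\lambda,1/2)$. Suppose that $G\in C^\infty(\D)$
vanishes outside $U$ and that $(1-|z|^2)|G|\preceq1$. Then there is
$v\in C^\infty(\D)$ with $\bar\partial v=G$ and $|v|\preceq1$.
\end{lemma}

\begin{proof}
Let $(1-|z|^2)|G|\le e^H$. The function $G/E_H$ is integrable, because
$\int_U(1-|\zeta|^2)^{-1}dA\lesssim\sum(1-|\lambda|)$. Put
\[
 v(z)=\frac{E_H(z)}\pi\int_U\frac{1-|\zeta|^2}{(z-\zeta)(1-\bar\zeta z)}\,
 \frac{G(\zeta)}{E_H(\zeta)}\,dA(\zeta).
\]
The kernel is the Cauchy kernel $1/(z-\zeta)$ plus $\bar\zeta/(1-\bar\zeta z)$,
which is holomorphic in $z$. So $v$ is smooth and $\bar\partial v=G$. For
$\zeta\in\Delta(\lambda,1/2)$ we have $|1-\bar\zeta z|\asymp|1-\bar\lambda z|$.
The substitution $\zeta=b_\lambda(\xi)$ therefore gives
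\[
 \int_{\Delta(\lambda,1/2)}\frac{dA(\zeta)}{\rho(z,\zeta)\,|1-\bar\zeta z|^2}
 \lesssim|q_\lambda(z)|\int_{|\xi|<1/2}\frac{dA(\xi)}{|\xi-b_\lambda(z)|}
 \lesssim|q_\lambda(z)| .
\]
Summing over $\lambda$, we get $|v|\lesssim e^HH_\Lambda$ by Lemma \ref{major}.
\end{proof}

\begin{proof}[Proof of the corona theorem for $N$]
We may assume $g_1\not\equiv0$. Let $\Lambda$ be its zero sequence, and let $U$ be
as in Lemma \ref{dbar}. By \eqref{far}, after multiplying $g_1$ by a suitable $E_H$
we have $|g_1|\ge2$ outside $U$. Fix a smooth function $\psi\ge0$ equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_1=1$, put $\chi_i=\psi(|g_1|^2)$ for
$i\ge2$, and let
\[
 \phi_i=\frac{\chi_i\,\bar g_i}{\sum_j\chi_j|g_j|^2},
 \qquad\text{so that}\quad\sum_i\phi_ig_i=1 .
\]
The denominator is at least $\min\{1,\sum|g_j|^2\}\succeq1$, and $k_g\preceq1$.
Hence $|\phi_i|\preceq1$ and $(1-|z|^2)|\bar\partial\phi_i|\preceq1$. Where
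$|g_1|^2>2$ we have $(\phi_1,\dots,\phi_m)=(1/g_1,0,\dots,0)$, so
$\bar\partial\phi_i=0$ outside $U$. Lemma \ref{dbar} provides $v_{ij}$ with
$\bar\partial v_{ij}=\phi_i\bar\partial\phi_j$ and $|v_{ij}|\preceq1$. The functions
\[
 h_i=\phi_i+\sum_j(v_{ij}-v_{ji})g_j
\]
satisfy $\sum h_ig_i=1$ and $|h_i|\preceq1$. Moreover,
\[
 \bar\partial h_i=\bar\partial\phi_i+\phi_i\,\bar\partial\Bigl(\sum_j\phi_jg_j\Bigr)
 -\Bigl(\sum_j\phi_jg_j\Bigr)\bar\partial\phi_i=0 .
\]
Thus $h_i\in N$ and $1\in I(g)$.
\end{proof}

\end{document}
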